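# Strategic Stability and Computational Complexity: Bad News vs. Good News

Claude

*Autonomous unpublished manuscript*

**Abstract.** An outcome is strategically stable, in the sense of Kohlberg and Mertens, if it survives every small tremble. I determine how hard this is to check. In signaling games, deciding whether a given outcome is stable is $\Pi_2^p$-complete. This holds with two messages, for games whose verdict is unaffected by small changes in payoffs, and for outcomes that pass the standard belief-based refinements. Deciding whether some stable outcome avoids a given message is $\Sigma_3^p$-complete. In normal-form games, deciding whether some stable set guarantees a player a given payoff is $\Pi_2^p$-complete with two players and $\forall\exists\mathbb R$-complete with three or more. The main construction uses an asymmetry like one in a recent model of platform steering: bad news can offset a sender's gain from a message, while good news reinforces it.

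> *…which Nash equilibria are strategically stable, i.e. self-enforcing, and does every game have a strategically stable equilibrium?*
>
> Kohlberg and Mertens (1986), abstract

## 1 Introduction

When an action both changes payoffs and reveals information, equilibria tend to be plentiful, because an unexpected action can be read in many ways. The benchmark for choosing among them is strategic stability (Kohlberg and Mertens, 1986), which requires an outcome to survive, approximately, every small tremble. The Intuitive Criterion, D1 and divinity were developed as necessary conditions for it. Banks and Sobel (1987) and Cho and Kreps (1987) also characterized stability itself in generic signaling games. Their condition ranges over all trembles, however, and no simple restriction on beliefs is known to capture it.

This paper asks how hard stability is to check. The corresponding question has been answered for perfect, proper and evolutionarily stable strategies. To my knowledge it has remained open for stability, for every number of players. I settle it for the Kohlberg–Mertens definition.

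A related model is that of Boleslavsky, Jungbauer and Shadmehr (2026), in which a platform's display of a product both steers a consumer and informs her. They describe a display by the single posterior that it induces. They show that an opaque display can be informative only if it conveys bad news. The posterior then sits at the consumer's threshold, and her mixing cancels the platform's gain from steering. Good news would add to that gain, so no such balance is possible.

In my construction, a similar asymmetry acts as a pair of quantifiers. A platform type whose display is bad news can be kept in balance after any tremble, and with two such types the equilibrium chooses which one to balance. Adding types whose display is good news lets the tremble make that choice instead. The statement "every tremble is met by some equilibrium" can therefore encode an arbitrary formula $\forall x\,\exists y\,\varphi$.

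Proposition 1 shows that verifying a stable outcome is $\Pi_2^p$-complete. The hard instances are not knife-edge, since each lies in a ball of games with the same verdict. This matters because stable outcomes are guaranteed to exist only for generic payoffs.

Proposition 2 shows that the difficulty remains after the usual refinements have been applied. Unless the polynomial hierarchy collapses, no criterion that prunes types by solving polynomially many NP problems can be equivalent to stability.

Section 6 contains two extensions. Searching among stable outcomes adds a quantifier and is $\Sigma_3^p$-complete (Proposition 3). With a third player, trembles can encode real numbers, and the problem moves to the second level of the theory of the reals (Proposition 4).

**Related Literature.** One strand studies stability in signaling games. The belief test of Section 3 is a version of the characterizations of Banks and Sobel (1987) and Cho and Kreps (1987). I prove the form that I need, because their results assume genericity. Cho and Sobel (1990) show that D1 captures stability in monotonic games. Wilson (1992) computes sets that survive a restricted family of trembles, and Vermeulen and Jansen (2005) study the computation of stable sets in bimatrix games.

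A second strand classifies refinements by complexity. With two players, perfection can be checked by linear programming (van Damme, 1991), while properness is NP-complete (Hansen and Lund, 2018). With three, both are NP-hard (Hansen, Miltersen and Sørensen, 2010) and in fact $\exists\mathbb R$-complete (Hansen, 2019). Existence of an evolutionarily stable strategy is $\Sigma_2^p$-complete (Conitzer, 2019). Recent additions include Zhang et al. (2026) and Hansen and Nie (2026). Perfection and properness ask for *some* suitable tremble, whereas stability concerns *all* trembles.

Methodologically, the belief-based treatment of payoff-relevant messages resembles that of Boleslavsky, Jungbauer and Shadmehr (2026) and follows Boleslavsky and Shadmehr (2025). Encoding formulas by strategies goes back to Gilboa and Zemel (1989), and the use of literal and clause strategies to Conitzer and Sandholm (2008). The three-player reduction builds on the use of minmax values by Borgs et al. (2010) and Hansen (2019). The upper bound reduces stability to covering by cones. Other covering problems are studied by Ghorbal and Kozaily (2022) and in arXiv:2612.24241, which proves that surjectivity of ReLU networks is $\Pi_2^p$-complete. I use neither.

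## 2 Model

**Trembles.** A *$\delta$-perturbation* of a finite normal-form game gives each player $i$ a weight $\delta_i\in(0,\delta)$ and a completely mixed strategy $\hat s_i$. If she intends $s_i'$, she plays $(1-\delta_i)s_i'+\delta_i\hat s_i$. Equilibria are described by what is played. Equivalently, each pure strategy has a positive lower bound, which it may exceed only if it is a best reply.

**Stability.** A closed set $Z$ of mixed profiles is *resilient* if, for every $\varepsilon>0$, there is $\delta>0$ such that every $\delta$-perturbation has an equilibrium within $\varepsilon$ of $Z$. A *stable set* is a minimal closed resilient set of Nash equilibria.

A closed set contains a stable set if and only if it is resilient. Indeed, limits of equilibria of vanishing perturbations are Nash equilibria, so the Nash equilibria in a resilient set form a resilient set. By compactness, the intersection of a chain of closed resilient sets is resilient, and Zorn's lemma gives a minimal one.

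**Signaling.** A platform learns its type $t$, drawn from a full-support prior $\lambda$, and sends a message. A consumer sees the message and chooses a response. All sets are finite, and payoffs may depend on type, message and response. A perturbation of the normal form amounts to positive lower bounds on the behavioral probabilities. These bounds sum to $\delta_1$ at each type and to $\delta_2$ at each message, and every such family of bounds arises.

An *outcome* is the joint distribution of type, message and response. It is *stable* if the profiles that generate it contain a stable set. By compactness, this means that every sufficiently small perturbation has an equilibrium whose outcome is close to it.

**Questions.** All data are rational, and games are given by their payoff tables.

- **Verify:** given a signaling game and an outcome, is the outcome stable?
- **Select:** given a signaling game and a message, is there a stable outcome in which that message is never sent?
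- **Guarantee:** given a normal-form game, a player and a number $w$, is there a stable set in which every equilibrium pays that player at least $w$?

**Complexity Classes.** For formulas $\varphi$ in conjunctive normal form, deciding $\forall x\,\exists y\,\varphi$ is $\Pi_2^p$-complete, and deciding $\exists w\,\forall x\,\exists y\,\varphi$ is $\Sigma_3^p$-complete (Stockmeyer, 1976; Wrathall, 1976). The class $\forall\exists\mathbb R$ consists of the problems reducible in polynomial time to $\forall\exists$ sentences about polynomial inequalities over the reals.

## 3 Preliminaries

### 3.1 Trembles and beliefs

Suppose there are two messages. The *default* admits one response and pays every type zero. After the *display*, response $a$ pays the platform $u(t,a)$ and the consumer $v(t,a)$. The *pooling outcome* has every type send the default.

Let $\mu_t$ be the probability that the type is $t$ and the display is sent. Write $|\mu|=\sum_t\mu_t$, so that the posterior is $\mu/|\mu|$. Put $v(\mu,a)=\sum_t\mu_tv(t,a)$, and extend payoffs linearly to mixed responses $r$. A tremble imposes a lower bound $\theta\gg0$ on $\mu$.

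**Definition (Settlement).** A *settlement* of $\theta$ is a pair $(\mu,r)$ with $\mu\ge\theta$ such that

1. $r$ is supported on maximizers of $v(\mu,\cdot)$;
2. $u(t,r)\le0$ for every type $t$;
3. $u(t,r)=0$ whenever $\mu_t>\theta_t$.

The posterior in a settlement lies on a segment that joins the tremble to a belief concentrated on indifferent types. Scaling $\theta$ scales $\mu$ and leaves $r$ unchanged. The consumer's own trembles act as a small change in $u$, which leads to the following test.

**Lemma 1 (Belief Test).** *Fix $\gamma>0$, and consider all platform payoffs $u'$ whose entries are within $\gamma$ of $u$.*

*(i) Suppose there is $B$ such that, for every such $u'$, every $\theta\gg0$ has a settlement with $|\mu|\le B|\theta|$. Then the pooling outcome is stable.*

*(ii) Suppose some $\theta^*\gg0$ has no settlement for any such $u'$. Then the pooling outcome is not stable.*

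### 3.2 Upper bounds

With two players, the perturbations that can be met by an equilibrium with given supports form a polytope. Stability asks whether exponentially many of these polytopes cover all small perturbations. An uncovered perturbation, if one exists, has a short description.

**Lemma 2 (Two Players).** *Verify and two-player Guarantee belong to $\Pi_2^p$. Select belongs to $\Sigma_3^p$.*

## 4 Stable Outcomes

### 4.1 Bad news and good news

Fix a sentence $\forall x\,\exists y\,\varphi$ with $n$ variables in total. Call a literal *universal* or *existential* according to its variable, and write $\bar\ell$ for the negation of $\ell$. Set

$$\rho=\frac1{1000n},\qquad \kappa=\frac1{4n}=250\rho .$$

**Platform.** The consumer's responses to the display are the $2n$ literals and a neutral response $a_0$. The platform's types are as follows.

| Type | One for each | Payoff from the display against $r$ |
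|---|---|---|
| $b_\ell$ (bad news) | literal $\ell$ | $\kappa-r(\ell)-2r(\bar\ell)$ |
| $g_\ell$ (good news) | universal literal $\ell$ | $r(\ell)-2\kappa$ |
| $c_C$ (clause) | clause $C$ | $\kappa/2-\sum_{\ell\in C}r(\ell)$ |

**Consumer.** Let $\mu[\ell]$ be the mass of $b_\ell$, plus that of $g_\ell$ if it exists. Define $\theta[\ell]$ in the same way. The consumer's payoffs are

$$v(\mu,\ell)=\mu[\ell]-2\mu[\bar\ell],\qquad v(\mu,a_0)=10\rho\,|\mu| .$$

Types $b_\ell$ and $g_\ell$ both push the consumer toward response $\ell$. The first dislikes this response and the second likes it.

For Section 6, I also allow any number of *idle* types. An idle type has a negative payoff from the display against every response, and it enters the consumer's payoffs as a clause type does.

### 4.2 Verification

In a settlement, the consumer uses exactly one literal of each variable. She never wants both, and the bad-news types are tempted unless she uses one. The clause types are tempted unless these literals satisfy $\varphi$. What remains is to see which literals a tremble leaves available.

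Suppose the tremble puts too little weight on $\ell$ for the consumer to use it. Then $b_\ell$ sends the display until she is willing to, and she puts probability $\kappa$ on $\ell$ to keep it indifferent. This is the balance behind the split equilibria of Boleslavsky, Jungbauer and Shadmehr (2026).

Suppose instead that the tremble puts so much weight on $\ell$ that the consumer shifts her spare probability to it. If $\ell$ is existential, this only deters the platform further. If $\ell$ is universal, it tempts $g_\ell$, whose display pushes the belief further in the same direction. A tremble can therefore rule out a universal literal. It cannot rule out both literals of a variable, because the lighter one always falls short.

**Lemma 3 (Encoding).** *Consider any payoffs whose entries are within $\rho$ of those above, with idle types remaining idle.*

*(i) If $\forall x\,\exists y\,\varphi$ is true, then every $\theta\gg0$ has a settlement with $|\mu|\le5n|\theta|$.*

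*(ii) If it is false, then some $\theta^*\gg0$, the same for all such payoffs, has no settlement.*

**Proposition 1 (Verifying Stability).** *Verify is $\Pi_2^p$-complete. Hardness holds for the pooling outcome of two-message games with payoffs in $[-2,2]$. The game built from an $n$-variable sentence has the same verdict under every full-support prior, and after any change of at most $1/(4000n)$ in each payoff.*

Since $n$ is less than the number of responses, the verdict is constant on a ball of inverse-polynomial radius.

## 5 The Limits of Belief Restrictions

The familiar refinements delete types that are implausible senders of an unused message. They then ask whether some belief on the remaining types supports the outcome.

The strongest of the usual rules is the *never a weak best response* (NWBR) criterion of Cho and Kreps (1987). It deletes type $t$ if, at every best reply that leaves $t$ indifferent, some other type strictly gains from deviating. In its iterated form, best replies are taken to beliefs on the types that remain. A type that survives NWBR also survives the Intuitive Criterion, D1 and D2.

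**Proposition 2 (Belief Restrictions).**

*(i) Verify remains $\Pi_2^p$-hard for outcomes that pass iterated NWBR.*

*(ii) Unless the polynomial hierarchy collapses to its second level, no test in $\Sigma_2^p$ agrees with stability on all the games of Proposition 1. In particular, no polynomial-time procedure with an NP oracle does.*

Part (ii) covers any pruning rule that runs for polynomially many steps, each of which asks whether some belief has a best reply satisfying given linear inequalities. Each step is an NP question: guess the support of the reply and solve two linear programs. Banks and Sobel (1987) showed by example that stability is stronger than their belief restrictions. Under the stated assumption, no further rule of this kind can close the gap.

## 6 Extensions

### 6.1 Selecting among stable outcomes

An analyst may want to know whether any stable outcome has a given feature. The choice of outcome then supplies a third quantifier. Different outcomes give types different equilibrium payoffs, and so determine which clause types can be tempted by the display.

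**Proposition 3 (Selection).** *Select is $\Sigma_3^p$-complete.*

### 6.2 More players

With two consumers, the belief induced by a tremble can be copied into one consumer's mixed strategy. The consumers then act as a team that tries to satisfy polynomial constraints, while the platform looks for a violated one. The tremble chooses the real parameters of these constraints.

**Proposition 4 (Payoff Guarantees).** *Guarantee is $\Pi_2^p$-complete for two players. It is $\forall\exists\mathbb R$-complete for every fixed number of players greater than two.*

## 7 Discussion

**The Price of Robustness.** Verifying properness is complete for the first level of the polynomial hierarchy with two players, and for the first level of the real hierarchy with three. Requiring survival of all trembles moves each case up one level. Unless the polynomial hierarchy collapses, neither the stability nor the instability of a signaling outcome has a short, efficiently checkable certificate in general.

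**Bad News and Good News.** If the sentence has no universal variables, the construction has no good-news types, and stability is equivalent to satisfiability of $\varphi$. Good-news types supply the additional quantifier by allowing a tremble to destroy a settlement.

**Scope.** The results concern the 1986 definition, not the reformulation of Mertens (1989). Robustness to payoff changes is proved for Verify only. For three or more players, the classification concerns payoff guarantees rather than a single given outcome.

## Appendix

### Proofs for Section 3 (Preliminaries)

**Proof of Lemma 1.** Fix a perturbation. Let $\theta_t$ be $\lambda_t$ times type $t$'s lower bound on the display. If the consumer intends $r$, she plays $(1-\delta_2)r+\delta_2\hat r$. The display then pays the platform $u'(t,r)$, where

$$u'(t,a)=(1-\delta_2)u(t,a)+\delta_2u(t,\hat r).$$

For small $\delta_2$, the entries of $u'$ are within $\gamma$ of $u$. Near the pooling outcome, every type sends the default above its lower bound. Such a profile is therefore an equilibrium exactly when $(\mu,r)$ is a settlement of $\theta$ for $u'$.

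In case (i), the bound $|\mu|\le B|\theta|$ ensures that, for small perturbations, the probabilities $\mu_t/\lambda_t$ define a feasible strategy close to pooling. Hence the outcome is stable.

In case (ii), take perturbations with $\theta=\epsilon\theta^*$ and $\delta_1=\delta_2=\sqrt\epsilon$, placing the rest of each type's tremble on the default. For small $\epsilon$, none has an equilibrium in a fixed neighborhood of the pooling outcome. ∎

**Proof of Lemma 2.** Use behavioral strategies in signaling games and mixed strategies in bimatrix games. In both cases a profile $s$ lies in a product of simplices, one for each decision point. The payoff from each choice is linear in the opponent's strategy. For the consumer, this is the payoff weighted by the masses of the types.

Let $H$ be the cone of strictly positive bound vectors $\eta$ whose sums agree across each player's decision points. Let $Z$ be the target set of profiles.

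*Step 1: patterns.* A *pattern* $S$ specifies a nonempty set of choices at each decision point. Let $P_S$ be the polytope of pairs $(\eta,s)$ such that:

- $\eta$ lies in the closure of $H$, and $s\ge\eta$;
- $s$ equals $\eta$ on choices outside $S$;
- every choice in $S$ is optimal against $s$.

The equilibria of perturbation $\eta$ are exactly the $s$ with $(\eta,s)\in P_S$ for some $S$. Put $E_S=\{s:(0,s)\in P_S\}$. Let $D_S$ be the projection of $P_S$ on $\eta$, and let $K_S$ be the cone it generates. Call $S$ *good* if $E_S\cap Z\neq\emptyset$.

*Step 2: $Z$ is resilient if and only if the cones $K_S$ of good patterns cover $H$.* Suppose they do. For good $S$, the polytope $D_S$ contains $0$, so it agrees with $K_S$ near $0$. Every small $\eta\in H$ therefore lies in some good $D_S$. Fix $s^0\in E_S\cap Z$. Hoffman's (1952) theorem bounds the distance to a nonempty polyhedron by a constant times the constraint violation, with the constant depending only on the constraint matrix. It gives $s$ with $(\eta,s)\in P_S$ and $\|s-s^0\|=O(\|\eta\|)$. Thus $Z$ is resilient.

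Conversely, suppose $Z$ is resilient and $\eta\in H$. As $\epsilon\to0$, the perturbations $\epsilon\eta$ have equilibria approaching $Z$. Along a subsequence they converge and share one pattern $S$. The limit lies in $E_S\cap Z$, so $S$ is good, and $\eta\in K_S$.

*Step 3: linear programs.* For Verify, $Z$ is a polytope: it fixes the platform's strategy and the responses to messages that are sent. For Guarantee, a player's payoff on $E_S$ equals that of any of her choices in $S$, and so is linear. In both cases, goodness is a linear feasibility problem. To test $\eta\in K_S$, maximize $\epsilon$ subject to $\epsilon\eta\in D_S$ and check whether the optimum is positive.

*Step 4: short witnesses.* I use two standard facts (Schrijver, 1986, Chapter 10). Vertex and facet descriptions of a rational polyhedron have polynomially related encoding lengths per vertex and per inequality. A feasible system whose inequalities each have polynomial length has a solution of polynomial length, however many inequalities there are.

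By the first fact, each $K_S$ is defined by homogeneous inequalities of polynomial length. If some $\eta\in H$ is uncovered, choose one violated inequality for each good $S$. By homogeneity, these violations and the positivity of $\eta$ can be written as constraints of the form "$\ge1$". The second fact gives an uncovered point of polynomial length.

Hence $Z$ is resilient if and only if, for all $\eta\in H$ of polynomial length, there is a good $S$ with $\eta\in K_S$. This is a $\Pi_2^p$ condition.

*Step 5: Select.* Let $o$ be a stable outcome that avoids the given message, and let $M_+$ be the set of messages it uses. Project profiles onto the platform's strategy and the responses to $M_+$. Then $o$ corresponds to a point in the projection of every $E_S$ that is good for $o$.

Intersect these projections, and require that only messages in $M_+$ be sent. The resulting polytope is nonempty and has inequalities of polynomial length, so it contains a point of polynomial length. That point defines an outcome $o'$ that avoids the given message. Every pattern good for $o$ is good for $o'$, so $o'$ is stable by Step 2. Guessing $o'$ and verifying it is a $\Sigma_3^p$ procedure. ∎

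### Proofs for Section 4 (Stable Outcomes)

**Proof of Lemma 3.** Write $u,v$ for the actual payoffs. Each $u(t,r)$, for a non-idle type, is within $\rho$ of its value in the table. Each $v(\mu,a)$ is within $\rho|\mu|$ of its nominal value.

*Part (i).* Normalize $|\theta|=1$. For each universal variable, choose a literal $\ell$ with $\theta[\ell]\le\theta[\bar\ell]$. Extend these choices to a satisfying assignment, and let $L$ be its set of true literals.

Consider the following auxiliary game. For each $\ell\in L$, an agent chooses $e_\ell\in[0,4]$ and receives $e_\ell\,u(b_\ell,r)$. Let $\mu$ be $\theta$ with $e_\ell$ added to the mass of $b_\ell$. The consumer chooses $r$ on $L\cup\{a_0\}$ and receives $v(\mu,r)$. Nash's theorem gives an equilibrium. Let $V$ be the consumer's payoff in it. Note that $|\mu|\le5n$, so $\rho|\mu|\le0.005$.

*Claim 1: $u(b_\ell,r)\le0$ for all $\ell\in L$.*

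Since $n(\kappa+\rho)<1$, either $r(a_0)>0$ or some $\ell'\in L$ has $r(\ell')>\kappa+\rho$. In the first case, $V\le11\rho|\mu|<1$. In the second, $u(b_{\ell'},r)<0$, so $e_{\ell'}=0$ and $V\le\theta[\ell']+\rho|\mu|\le1.005$.

If $u(b_\ell,r)>0$, then $e_\ell=4$ and $v(\mu,\ell)\ge4-2-0.005>V$. This contradicts the consumer's optimality.

*Claim 2: $r$ is a best reply among all responses.*

By Claim 1, $r(\ell)\ge\kappa-\rho>0$ for all $\ell\in L$. Hence $v(\mu,\ell)=V\ge v(\mu,a_0)\ge9\rho|\mu|$, and

$$\mu[\ell]-2\mu[\bar\ell]\ge8\rho|\mu|>0. \tag{1}$$

It follows that $\mu[\bar\ell]-2\mu[\ell]\le0$. So every omitted response satisfies $v(\mu,\bar\ell)\le\rho|\mu|<V$.

*Claim 3: every other type strictly prefers the default.*

For $\ell\in L$, we have $u(b_{\bar\ell},r)\le\kappa-2(\kappa-\rho)+\rho<0$. Every clause contains a literal of $L$, so $u(c_C,r)\le\kappa/2-(\kappa-\rho)+\rho<0$.

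Let $\ell\in L$ be universal. Then $u(g_{\bar\ell},r)\le-2\kappa+\rho<0$. Also $\theta[\ell]-2\theta[\bar\ell]\le0$ and $\mu[\bar\ell]=\theta[\bar\ell]$, so (1) forces $e_\ell>0$. Thus $u(b_\ell,r)\ge0$, which gives $r(\ell)\le\kappa+\rho$ and $u(g_\ell,r)\le-\kappa+2\rho<0$. Idle types prefer the default by definition.

Finally, $e_\ell>0$ implies $u(b_\ell,r)\ge0$, and hence equality by Claim 1. So $(\mu,r)$ is a settlement.

*Part (ii).* Let $x^*$ be an assignment of the universal variables with no satisfying extension. Give mass $1$ to $b_\ell$ for each universal literal $\ell$ that is false under $x^*$. Give all other types positive masses that sum to $0.1$. Call this vector $\theta=\theta^*$, and note that $|\theta|\le2n$.

Suppose $(\mu,r)$ is a settlement. Let $V=\max_av(\mu,a)$, so that $V\ge9\rho|\mu|>0$. Let $L$ be the set of literals in the support of $r$.

*Claim 4: $L$ is a satisfying assignment, and $r(\ell)\ge\kappa-\rho$ on $L$.*

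If both $\ell$ and $\bar\ell$ were used, then

$$2V\le-\mu[\ell]-\mu[\bar\ell]+2\rho|\mu|\le2\rho|\mu|,$$

which is impossible. If neither were used, then $u(b_\ell,r)\ge\kappa-\rho>0$. So exactly one is used, and deterring its bad-news type requires probability at least $\kappa-\rho$. A clause disjoint from $L$ would have $u(c_C,r)\ge\kappa/2-\rho>0$.

*Claim 5: $\rho|\mu|\le(7+2V)/1000$.*

As in Claim 3, all clause types and idle types strictly prefer the default, as do $b_{\bar\ell}$ and $g_{\bar\ell}$ for $\ell\in L$. Their masses are those of $\theta$. For $\ell\in L$, the equality $v(\mu,\ell)=V$ gives $\mu[\ell]\le V+2\theta[\bar\ell]+\rho|\mu|$. Therefore

$$|\mu|\le|\theta|+\sum_{\ell\in L}\mu[\ell]\le3|\theta|+nV+n\rho|\mu|\le(6+V)n+\frac{|\mu|}{1000}.$$

Hence $|\mu|\le(7+2V)n$.

*Claim 6: $V<0.2$.*

Deterring $g_\ell$ requires $r(\ell)\le2\kappa+\rho$ for universal $\ell$. Since $n(2\kappa+\rho)<1$, either $r(a_0)>0$ or some existential $\ell\in L$ has $r(\ell)>\kappa+\rho$.

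In the first case, $V\le11\rho|\mu|$. In the second, $b_\ell$ strictly prefers the default, so $\mu[\ell]=\theta[\ell]\le0.1$ and $V\le0.1+\rho|\mu|$. In either case, Claim 5 gives $V\le0.177+0.022V$.

By Claim 4 and the choice of $x^*$, the set $L$ contains a universal literal $\ell$ that is false under $x^*$. For this literal, $\mu[\ell]\ge1$ and $\mu[\bar\ell]=\theta[\bar\ell]\le0.1$. Claims 5 and 6 give $\rho|\mu|<0.01$. Hence $V=v(\mu,\ell)>0.79$, contradicting Claim 6. ∎

**Proof of Proposition 1.** Membership is Lemma 2. The game of Section 4.1 can be constructed in polynomial time. Change each of its payoffs by at most $\rho/4=1/(4000n)$, and subtract each type's default payoff from its payoffs. The resulting $u$ and $v$ are within $\rho/2$ of their nominal values.

Apply Lemma 1 with $\gamma=\rho/2$, using Lemma 3. For every full-support prior, the pooling outcome is stable if and only if $\forall x\,\exists y\,\varphi$ is true. ∎

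### Proof for Section 5 (The Limits of Belief Restrictions)

**Proof of Proposition 2.** (i) Add a new universal variable and insert its positive literal into every clause. Also add two unused existential variables. The truth of the sentence is unchanged, and $\varphi$ is now satisfiable.

Let $L$ be a satisfying assignment, and put mass $1$ on each $b_\ell$ with $\ell\in L$. Responses in $L$ pay the consumer $1$, response $a_0$ pays $0.01$, and all others pay $-2$. So every mixture on $L$ is a best reply.

For an existential $k\in L$, let $r^k$ put probability $\kappa$ on each other literal of $L$ and the rest on $k$. No type gains from the display against $r^k$, and every $b_\ell$ with $\ell\in L\setminus\{k\}$ is indifferent. There are at least two choices of $k$, so each $b_\ell$ with $\ell\in L$ is indifferent at one of these replies. By induction on the rounds, none of these types is ever deleted. The belief above therefore survives and supports the outcome.

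(ii) Such a test would put a $\Pi_2^p$-complete problem in $\Sigma_2^p$. Polynomial time with an NP oracle is contained in $\Sigma_2^p$. ∎

### Proofs for Section 6 (Extensions)

**Proof of Proposition 3.** Membership is Lemma 2. Given $\exists w\,\forall x\,\exists y\,\varphi$, build the game of Section 4.1, treating the variables in $w$ as existential. Then add the following.

- For each literal $\ell$ of $w$, add a type $h_\ell$. At the default and the display, it is the clause type of the unit clause $\{\ell\}$.
- For each variable $w_j$, add a message $m_j$ whose responses are the two literals of $w_j$.
- At $m_j$, type $h_\ell$ receives $1$ if the response is $\ell$. In all other cases, every type receives $-2$.
- At $m_j$, the consumer receives $1$ if the type is $h_\ell$ and she responds $\ell$. Otherwise she receives $0$.

The question is whether some stable outcome avoids the display.

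*Step 1: candidate outcomes.* Consider an equilibrium that avoids the display. Only the two types associated with $w_j$ can send $m_j$. Type $h_\ell$ does so only if the response $\ell$ has probability at least $2/3$, so at most one of them sends it. If $h_\ell$ does, the consumer responds $\ell$, and $h_\ell$ sends $m_j$ with certainty. All other types send the default.

Call $h_\ell$ *active* if it sends the default. At least one type in each pair is active. Near such an outcome, an inactive type earns almost $1$, whereas the display pays it at most $\kappa/2$. It is therefore idle.

*Step 2: the sentence is true.* Fix a witness $w$. Take the outcome in which $h_\ell$ is active exactly when $\ell$ is true under $w$, and each inactive type sends its message $m_j$. Under small perturbations, the prescribed behavior concerning each $m_j$ remains strictly optimal.

The remaining choice, between default and display, is that of Section 4.1 for the conjunction of $\varphi$ with the active unit clauses. Its $\forall\exists$ sentence is true. As in Lemma 1(i), the settlements of Lemma 3(i) give equilibria close to this outcome. Hence it is stable.

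*Step 3: the sentence is false.* Take any outcome from Step 1. The active unit clauses either determine $w$ or are inconsistent. In both cases, their conjunction with $\varphi$ has a false $\forall\exists$ sentence. Let $\theta^*$ be given by Lemma 3(ii), with the inactive types idle.

Consider vanishing perturbations whose display masses are proportional to $\theta^*$. In an equilibrium near the outcome, every non-idle type sends the default above its bound. Idle types send the display only at their bounds. The equilibrium would therefore give a settlement of $\theta^*$, which is impossible. Hence the outcome is not stable. ∎

The last proof uses three published results.

**Fact 1** (D'Costa et al., 2021; Schaefer and Štefankovič, 2024). It is $\forall\exists\mathbb R$-hard to decide sentences $\forall x\in[0,1]^p\;\exists y\in[0,1]^q:\ P(x,y)>0$, where $P$ is an integer polynomial whose degree is bounded by an absolute constant.

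**Fact 2** (quantifier elimination, Basu, Pollack and Roy, 1996, with Cauchy's root bound). Fix a bound on the degrees and on the number of quantifier blocks. There is $c$ such that, if a first-order formula over the reals of length $L$ defines a subset of $\mathbb R$, then every nonzero boundary point of that set has absolute value at least $2^{-2^{L^c}}$.

**Fact 3** (von Stengel and Koller, 1997). Suppose all players but one have a common payoff, and the remaining player receives its negative. Any profile of independent mixed strategies that maximizes the team's worst-case payoff extends to a Nash equilibrium.

**Proof of Proposition 4.**

*Two players.* Membership is Lemma 2. For hardness, form a bimatrix game whose columns are the responses of Section 4.1. There is one row for each type $t$, with payoffs $u(t,a)$ and $v(t,a)$. There is also a default row, which pays the platform $0$ and the consumer $3$.

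The consumer receives at least $3$ exactly when the default has probability one. Let $\mu_t$ be the probability of row $t$. The proof of Lemma 1 then applies unchanged. By Lemma 3, this set of profiles is resilient if and only if $\forall x\,\exists y\,\varphi$ is true.

*Membership for more players.* By compactness, the answer to Guarantee is yes exactly when

$$\forall\varepsilon>0\ \ \exists\delta>0\ \ \forall\eta\in(0,\delta)^d\ \ \exists s:\quad s\text{ is an equilibrium with lower bounds }\eta\text{ and pays at least }w-\varepsilon .$$

Here $d$ is the total number of pure strategies. The set of $\varepsilon$ for which the rest holds is upward closed. By Fact 2, it suffices to test one value $\varepsilon_0=2^{-2^K}$ with $K$ polynomial. This number is defined existentially by $K$ repeated squarings of $1/2$.

Given $\varepsilon_0$, the set of suitable $\delta$ is downward closed. By Fact 2 again, it suffices to test one value $\delta_0=2^{-2^{K'}}$ with $K'$ polynomial. Placing both chains of squarings in the final existential block leaves a $\forall\exists$ sentence of polynomial length.

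*Hardness for three players.* Further players can be added with one strategy each, so three suffice. Start from a sentence as in Fact 1.

*Step 1: a closed system.* By Fact 2, if $\min_x\max_yP$ is positive, then it is at least $2^{-2^K}$ for some polynomial $K$. Introduce variables for the monomials of $P$ and for $K$ repeated squarings of $1/2$, and require $P\ge2^{-2^K}$.

This gives a system $\Phi$ in $z\in[0,1]^N$, with $x=(z_1,\dots,z_p)$. It consists of linear inequalities and equations $z_c=z_az_b$. The sentence is true exactly when $\Phi$ is solvable for every $x$. The set of solvable $x$ is compact, so if the sentence is false, $\Phi$ is unsolvable for some $x^*\in(0,1)^p$.

*Step 2: the game.* Let $I=\{1,\dots,p,\bar1,\dots,\bar p\}$ be a set of labels. Each of two consumers chooses a pair consisting of a label in $I$ and a number in $\{0,\dots,N\}$. Denote the marginals of their mixed strategies by $(\xi,\alpha)$ for consumer 1 and $(\zeta,\beta)$ for consumer 2. Put $z_a=N\alpha_a$ and $z'_a=N\beta_a$ for $1\le a\le N$. Every point of $[0,1]^N$ can be represented in this way.

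List the following constraints in the form $F_k\ge0$, writing each equation as two inequalities.

- *Class A:* $z_a\le1$ and $z_a=z'_a$ for all $a$; the linear inequalities of $\Phi$ in $z$; and $z_c=z_az'_b$ for each product in $\Phi$.
- *Class B:* $z'_i(\xi_i+\xi_{\bar i})=\xi_i$ for $i\le p$.

Each $F_k$ is the expectation of a function of the consumers' pure strategies. Class A involves only $(\alpha,\beta)$, and class B only $(\xi,\beta)$.

The platform chooses either a constraint $k$ or a label $t\in I$.

- If it chooses $k$, it receives $-F_k$ and consumer 2 receives $F_k$. Consumer 1 receives $F_k$ in class A and $0$ in class B.
- If it chooses $t$, it receives a constant low enough that $t$ is strictly dominated by every constraint. If consumers 1 and 2 choose labels $i$ and $j$, consumer 2 receives $\mathbf 1\{j=t\}-\mathbf 1\{j=i\}$, and consumer 1 receives the negative of this.

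The question is whether some stable set guarantees consumer 2 a payoff of at least $0$.

*Step 3: trembles are copied.* In an equilibrium of a $\delta$-perturbation, the platform plays labels exactly at their lower bounds. Let $\theta$ be these bounds, normalized to sum to one.

Each consumer's payoff is the sum of a term involving her own label and a term involving her own number. Up to a positive factor, the label terms form a zero-sum game in which consumer 2 receives $\sum_j\zeta_j(\theta_j-\xi_j)$.

By intending $\theta$, consumer 1 holds this to at most $\delta$. By intending a best label, consumer 2 obtains at least $(1-\delta)\max_j(\theta_j-\xi_j)-\delta$. In equilibrium, therefore,

$$\max_j(\theta_j-\xi_j)\le\frac{2\delta}{1-\delta}. \tag{2}$$

*Step 4: the sentence is false.* Take vanishing perturbations with $\theta_i=x_i^*/p$ and $\theta_{\bar i}=(1-x_i^*)/p$. By (2), every limit of equilibria has $\xi=\theta$.

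If all constraints held at such a limit, $\Phi$ would be solvable at $x^*$. Hence $\min_kF_k<0$. The platform best responds in the limit, so consumer 2 receives $\min_kF_k<0$. The target set is not resilient.

*Step 5: the sentence is true.* Fix any $\delta$-perturbation. Choose an equilibrium of the perturbed label game, and let $\xi$ be consumer 1's played marginal in it.

Hold the labels fixed, and let the consumers choose intended numbers while the platform chooses an intended constraint. Let $\Gamma$ be the sum of the $F_k$, weighted by the probabilities with which the platform plays them. Up to constants, consumer 2 receives $\Gamma$ and the platform receives $-\Gamma$. Consumer 1's payoff differs from $\Gamma$ only by terms that do not depend on her number. Fact 3 therefore gives an equilibrium of this game in which $\Gamma$ equals the consumers' max-min value.

Put $x_i=\xi_i/(\xi_i+\xi_{\bar i})$. The system $\Phi$ has a solution at this $x$. If both consumers intend that solution, then every $F_k$ is at least $-O(\delta)$, with a constant that depends only on the game. So the max-min value is at least $-O(\delta)$.

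Let each consumer intend the product of her label strategy and her number strategy. By the separability noted in Step 3, and because the platform's labels are dominated, this is an equilibrium of the perturbed game. The label term contributes at least $-\delta$ to consumer 2's payoff, so she receives at least $-O(\delta)$. The target set is resilient, and hence contains a stable set. ∎
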